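\documentclass[12pt]{amsart}
\usepackage[margin=2.0cm]{geometry}
\usepackage{amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\pos}{pos}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\title{Meissner bodies and the isominwidth problem on the 3-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
P\'al's isominwidth problem asks which convex bodies of a given minimal width have the least volume. We solve it on the $3$-sphere for all widths in an interval $(\frac\pi2,\frac\pi2+\eps_0)$: the minimizers are exactly the polars of the two spherical Meissner bodies. As a consequence, the spherical version of the Bonnesen--Fenchel conjecture on Meissner bodies holds for widths just below $\frac\pi2$. In every dimension we show that the orthant is the only minimizer at width $\frac\pi2$, and we determine the least volume to first order for slightly larger widths.
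\end{abstract}

\maketitle

\section{Introduction}

Among planar convex bodies of a given minimal width, the regular triangle has the least area \cite{Pal}. Among those of a given constant width, the Reuleaux triangle does, by the Blaschke--Lebesgue theorem. Both questions become much harder in three dimensions. For the first, P\'al's problem, the regular tetrahedron is not optimal, and Heil \cite{Heil} proposed a curved competitor; see \cite{FoS} for a recent account. For the second, Bonnesen and Fenchel conjectured that the two Meissner bodies are the minimizers \cite{MMO}. At width one their volume is $0.4198\ldots$, and Jiang \cite{Jiang} recently obtained the lower bound $0.41275$.

On $S^2$ both problems are solved. Leichtweiss \cite{Lei} proved the Blaschke--Lebesgue theorem there, and Bezdek and Blekherman \cite{BB} proved P\'al's theorem for widths up to $\frac\pi2$. For larger widths the two problems turn out to be polar to each other.

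\begin{theorem}[Freyer--Sagmeister \cite{FS}]
For $\frac\pi2<w<\pi$, the convex bodies of width $w$ and least area in $S^2$ are the polars of the Reuleaux triangles of width $\pi-w$.
\end{theorem}

For $n\ge3$, Bezdek \cite[Conjecture 2.17]{Bez} conjectured that the orthant has the least volume among bodies of constant width $\frac\pi2$ in $S^n$. Hall, Prymak and Sujsuntinukul \cite{HPS} gave upper and lower bounds at every width, which differ by a factor exponential in $n$. None of these works identifies a minimizer in dimension three or higher.

Our main result does so in $S^3$ for an interval of widths. Take a regular tetrahedron of edge length $d<\frac\pi2$ and select one edge from each pair of opposite edges. Replace each selected edge by the circular arc of points at distance $d$ from the two remaining vertices. The four vertices and the three arcs lie in exactly one body of constant width $d$, which we call a \emph{Meissner body} (Section~\ref{sec:meissner}). The selected edges either share a vertex or bound a face, so there are two such bodies up to congruence. They have the same volume, and so do their polars.

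\begin{theorem}\label{thm:main}
There is $\eps_0>0$ with the following property. If $K\subset S^3$ is a convex body of width $w\in(\frac\pi2,\frac\pi2+\eps_0)$ and $M$ is a Meissner body of width $\pi-w$, then
\[
\vol(K)\ge\vol(M^\circ).
\]
Equality holds precisely when $K$ is the polar of a Meissner body of width $\pi-w$.
\end{theorem}

\begin{cor}\label{cor:BL}
For $d\in(\frac\pi2-\eps_0,\frac\pi2)$, the bodies of constant width $d$ and least volume in $S^3$ are exactly the Meissner bodies.
\end{cor}

The proof passes through two statements that hold in every dimension. The first contains Bezdek's conjecture.

\begin{theorem}\label{thm:orthant}
A convex body $K\subset S^n$ of width at least $\frac\pi2$ satisfies $\vol(K)\ge2^{-n-1}\vol(S^n)$. Equality holds only for congruent copies of the orthant $S^n\cap[0,\infty)^{n+1}$.
\end{theorem}

\begin{theorem}\label{thm:simplex}
Let $n\ge2$ and $w=\frac\pi2+\eps$, where $\eps>0$ is small enough in terms of $n$. If $K$ has the least volume among convex bodies of width $w$ in $S^n$, then $K^\circ$ contains a regular $n$-simplex of edge length $\pi-w$, and
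\[
\frac{\vol(K)}{\vol(S^n)}=2^{-n-1}\Big(1+\frac{n(n+1)}{\pi}\,\eps+O_n(\eps^2)\Big).
\]
\end{theorem}

Theorem \ref{thm:main} is an exact statement at each width in the interval. However, $\eps_0$ comes from a compactness argument and is not explicit. We do not settle the remaining widths. In particular, we do not reach the limit $w\to\pi$, which is the conjecture of Bonnesen and Fenchel in $\R^3$.

Section \ref{secconvex} collects facts on complete sets and constructs the Meissner bodies. Section \ref{secright} proves Theorem \ref{thm:orthant}. In Section \ref{seclarge} we first prove Theorem \ref{thm:simplex}, which provides a regular tetrahedron. What is left then splits into three independent problems, one for each pair of opposite edges, and we solve these by an inequality for functions on a rectangle.

\section{Convexity on the sphere}\label{secconvex}

We write $B(x,r)$ for the closed cap with center $x$ and radius $r$, and $\pos A$ for the convex cone generated by $A$.

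\subsection{Width and polarity}

A convex body in $S^n$ is a compact, spherically convex subset of an open hemisphere with nonempty interior. Its width is the least breadth of a lune containing it \cite{La15}. Instead of the polar $A^\circ$ we work with its antipodal copy
\[
A^*=-A^\circ=\{z\in S^n:\ip za\ge0\text{ for all }a\in A\}.
\]
The width of a convex body $K$ equals $\pi-\diam K^*$; see \cite[Section 2.2]{FS}. Except in Section \ref{secright}, we use the notation
\[
w=\tfrac\pi2+\eps,\qquad d=\pi-w=\tfrac\pi2-\eps,\qquad c=\cos d=\sin\eps,\qquad 0<\eps<\tfrac\pi2 .
\]

\subsection{Complete sets}

A set $P$ is \emph{complete} if it is maximal under inclusion among the sets of diameter at most $d$. Then $P=\bigcap_{y\in P}B(y,d)$, so $P$ is compact and convex. Every set of diameter at most $d$ lies in a complete one. The complete sets are the bodies of constant width $d$ \cite{La20}; we need this only to interpret Corollary \ref{cor:BL}.

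Points $x,y\in P$ with $\ip xy=c$ are called \emph{partners}. For partners we put $\tau(x,y)=(y-cx)/\sin d$, the unit tangent vector at $x$ that points to $y$. For every $z\in P$,
\begin{equation}\label{eq:tau}
\sin d\,\ip{\tau(x,y)}{z}\ge c\,(1-\ip xz)\ge0 .
\end{equation}
The next two lemmas are essentially known, and the second goes back to Blaschke.

\begin{lemma}\label{lem:complete}
Let $P$ be complete and $x\in P$.
\begin{enumerate}
\item If a unit vector $u$ is a nonnegative combination of vectors $\tau(x,y)$, then $x\cos d+u\sin d\in P$.
\item If $\nu$ is an outer unit normal of $P$ at $x$, then $x\cos d-\nu\sin d\in P$.
\item $P^*=\{z:\dist(z,P)\le\eps\}$. In particular, $\diam P^*\le\pi-d$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1) the coefficients sum to at least $1$. So \eqref{eq:tau} gives $\ip{x\cos d+u\sin d}{z}\ge c$ for all $z\in P$, and completeness applies.

For (2), note that the vectors $\tau(x,y)$ have positive mutual inner products. If $-\nu$ were not in their positive hull, some tangent vector at $x$ would have positive inner product with $\nu$ and with all of them. A short step in this direction would stay in every $B(y,d)$, $y\in P$, and hence in $P$, which is impossible. Now apply (1).

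In (3) the inclusion $\supseteq$ is the triangle inequality. If $z\in P^*\setminus P$, write $z=x\cos r+\nu\sin r$, where $x$ is its nearest point in $P$ and $r\le\frac\pi2$. By (2) we have $\cos(r+d)\ge0$, so $r\le\eps$.
\end{proof}

\begin{lemma}\label{lem:blaschke}
If $P\subset S^3$ is complete, then $\vol(P^*)-\vol(P)=2\pi\eps$.
\end{lemma}

\begin{proof}
For $0<t<\frac\pi2$, let $A(t)$ be the area of the set of points at distance $t$ from $P$. By the Steiner and Gauss--Bonnet formulas \cite{San}, $A(t)-2\pi$ is a linear combination of $\cos2t$ and $\sin2t$. By Lemma \ref{lem:complete}(2), for $\eps<t<\frac\pi2$ the antipodal map carries this surface onto the one at distance $\pi-d-t$. Hence $A(t)=2\pi-\beta\cos(2t+d)$ for some constant $\beta$. Its integral over $[0,\eps]$ is $2\pi\eps$, and Lemma \ref{lem:complete}(3) finishes the proof.
\end{proof}

Let $V=\{v_1,\dots,v_{n+1}\}$ be the vertex set of a regular simplex of edge length $d$. Every $z\in S^n$ has a unique expansion $z=\sum\lambda_jv_j$.

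\begin{lemma}\label{lem:zones}
Let $P\supseteq V$ be complete.
\begin{enumerate}
\item If at most one $\lambda_j$ is negative, then $z\in P^*$ if and only if $z\in V^*$.
\item If $\lambda_j\le0$ for all $j\ne i$, then $z\in P^*$ if and only if $z\in B(v_i,\eps)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1) we may assume $\lambda_1<0\le\lambda_2,\dots,\lambda_{n+1}$. Every $x\in P$ then satisfies $\ip zx\ge\lambda_1+c\sum_{j>1}\lambda_j=\ip z{v_1}$, which gives the claim.

In (2) we have $z=v_i\cos r-u\sin r$, with $u$ as in Lemma \ref{lem:complete}(1) for $x=v_i$. If $z\in P^*$, then $\cos r\ge0$ and $\cos(r+d)\ge0$, so $r\le\eps$. The converse is the triangle inequality.
\end{proof}

\subsection{Meissner bodies}\label{sec:meissner}

Let $n=3$. Denote by $Z_{ij}$ the set where $\lambda_i,\lambda_j$ are positive and the other two coefficients are negative. By Lemma \ref{lem:zones}, up to a null set, \emph{the part of $P^*$ outside the six sets $Z_{ij}$ is the same for all complete $P\supseteq V$}.

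We introduce coordinates adapted to the edge $v_3v_4$. Let $W$ be the linear span of $v_3,v_4$. Parametrize the unit circles of $W$ and $W^\perp$ by arc length as $e(t)$ and $u(s)$, with $v_3=e(-\frac d2)$ and $v_4=e(\frac d2)$. Put
\[
a=\frac c{\cos(d/2)},\qquad b=\sqrt{1-a^2},\qquad y(s)=a\,e(0)-b\,u(s).
\]
The points $y(s)$ form the circle at distance $d$ from both $v_3$ and $v_4$. We may assume $v_1=y(-\frac\vartheta2)$ and $v_2=y(\frac\vartheta2)$, where $\cos\vartheta=c/(1+2c)$. Set
\[
I=[-\tfrac\vartheta2,\tfrac\vartheta2],\qquad J=[-\tfrac d2,\tfrac d2],\qquad \Gamma_{12}=\{y(s):s\in I\},
\]
and define the other arcs $\Gamma_{ij}$ by symmetry. We shall use the two wedges
\[
\Omega=\{\lambda_1,\lambda_2>0\},\qquad \Omega'=\{\lambda_1,\lambda_2<0\}.
\]
Up to their boundaries, they consist of the points whose $W^\perp$-component is a negative, respectively positive, multiple of some $u(s)$ with $s\in I$. Among the sets $Z_{ij}$, the wedge $\Omega$ meets only $Z_{12}$ and $\Omega'$ meets only $Z_{34}$, and they contain these sets.

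For $t\in J$, let $r(t)\ge0$ be the solution of
\begin{equation}\label{eq:r}
a\cos t-b\,r=c\sqrt{1+r^2}.
\end{equation}
Define the \emph{lens} and the \emph{spindle} by
\[
\Lambda=B(v_3,d)\cap B(v_4,d),\qquad
\Sigma=S^3\cap\pos\{e(t)+\zeta:t\in J,\ \zeta\in W^\perp,\ |\zeta|\le r(t)\}.
\]
For $y\in\Lambda$ and $t\in J$ we have $\ip{e(t)}y\ge a\cos t$, so the $W^\perp$-component of $y$ has length at most $b$. By \eqref{eq:r}, every point of $\Sigma$ is therefore within distance $d$ of $y$. Consequently every complete $P\supseteq V$ satisfies
\begin{equation}\label{eq:sandwich}
\Sigma\subseteq P\subseteq\Lambda,\qquad \Lambda^*\subseteq P^*\subseteq\Sigma^*.
\end{equation}

The $W$-component of a point $x\in\Lambda$ is a nonzero element of $\pos\{v_3,v_4\}$, because $\ip x{v_3}\ge c\ge c\ip x{v_4}$ and likewise with the indices exchanged. Thus $P$ is described by its compact convex sections and their support functions,
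\[
P_t=\{\zeta\in W^\perp:e(t)+\zeta\in\pos P\},\qquad g(s,t)=\max_{\zeta\in P_t}\ip\zeta{u(s)}\qquad(t\in J).
\]
By \eqref{eq:sandwich} and \eqref{eq:r},
\begin{equation}\label{eq:g}
g(s,t)\ge r(t),\quad\text{with equality for all $t$ if }y(s)\in P.
\end{equation}
Moreover, for $\eta\in W$,
\begin{equation}\label{eq:polar}
\eta-u(s)\in\pos P^*\iff \ip\eta{e(t)}\ge g(s,t)\text{ for all }t\in J .
\end{equation}

\begin{lemma}\label{lem:meissner}
Choose one arc $\Gamma_{ij}$ for each pair of opposite edges. Exactly one complete set $M$ contains $V$ and these three arcs. If $\Gamma_{12}$ is among them, then
\[
M^*\cap\Omega=\Sigma^*\cap\Omega,\qquad M^*\cap\Omega'=\Lambda^*\cap\Omega'.
\]
\end{lemma}

\begin{proof}
For $y\in S^3$, define numbers $y_j$ by $\ip y{v_j}=c+(1-c)y_j$. Inverting the Gram matrix of $V$ gives
\[
\ip y{y'}-c=(1-c)\Big[\sum y_jy_j'-\frac c{1+3c}\Big(\sum y_j-1\Big)\Big(\sum y'_j-1\Big)\Big].
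\]
On $\Gamma_{12}$ we have $y_3=y_4=0$ and $y_1,y_2\in[0,1]$. Taking $y'=y$ shows $y_1^2+y_2^2\ge1$, so $0\le\sum y_j-1\le\min(y_1,y_2)$. Any two chosen arcs share an index, so the bracket is nonnegative for any two points on these arcs. Hence $V$ and the arcs form a set of diameter $d$, and a complete $M$ containing it exists.

The first identity follows from \eqref{eq:g} and \eqref{eq:polar}. For the second, fix $s\in I$. The part of $\Lambda$ in the closed half-plane that is bounded by the line $v_3v_4$ and contains $y(s)$ is the convex hull of two circular arcs. They have radius $d$ and centers $v_3$ and $v_4$, and they lie in $M$ by Lemma \ref{lem:complete}(1). Let $z$ belong to the opposite half-plane. By rotational symmetry, $\ip z\cdot$ attains its minimum over $\Lambda$ on this part. So $z\in M^*$ implies $z\in\Lambda^*$, and \eqref{eq:sandwich} gives the converse.

The two identities determine $M^*$ in all six sets $Z_{ij}$. Hence $M$ is unique.
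\end{proof}

These sets $M$ are the Meissner bodies. A symmetry of $V$ exchanges the edges $v_1v_2$ and $v_3v_4$, so the volume of $M^*\cap(Z_{12}\cup Z_{34})$ does not depend on the choice of arcs. It follows that $\vol(M^*)$ does not depend on it either, and by Lemma \ref{lem:blaschke} neither does $\vol(M)$.

\section{P\'al's problem for $w=\frac\pi2$}\label{secright}

We compare the probability that a Gaussian vector lies in a cone with the probability that two correlated copies do. Gaussian autocorrelation and Moreau's decomposition were brought to this problem in \cite{HPS}. Differentiating with respect to the correlation is a classical device \cite{Pla}. What makes the estimate sharp is a divergence-free vector field built from the projection onto the cone.

\begin{prop}\label{prop:cone}
Let $P\subset S^n$ be nonempty with $\ip xy\ge0$ for all $x,y\in P$. Then $\vol(P^*)\ge2^{-n-1}\vol(S^n)$, with equality only if $P^*$ is congruent to the orthant.
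\end{prop}

Taking $P=K^*$ gives Theorem \ref{thm:orthant}.

\begin{proof}
Enlarging $P$ to a maximal set with the same property can only shrink $P^*$, and a proper shrinking strictly decreases the volume. So we may assume that $C=\pos P$ is a self-dual cone in $\R^N$, where $N=n+1$. Let $\gamma$ be its standard Gaussian measure, which equals $\vol(P^*)/\vol(S^n)$. For $0<\theta<\pi$ put
\[
H(x,y)=\tfrac12|x|^2+\tfrac12|y|^2+\cos\theta\ip xy,\qquad
G(\theta)=\Big(\frac{\sin\theta}{2\pi}\Big)^N\int_{C\times C}e^{-H}.
\]
Then $G(\theta)$ is the probability that two standard Gaussian vectors with correlation $-\cos\theta$ both lie in $C$. In particular $G(\frac\pi2)=\gamma^2$, and $G(\theta)\to\gamma$ as $\theta\to\pi$. It suffices to prove
\begin{equation}\label{eq:mono}
\theta\,G'(\theta)\le N\,G(\theta),
\end{equation}
since then $G(\theta)/\theta^N$ is nonincreasing and $\gamma^2\ge2^{-N}\gamma$.

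Let $\mathbb E$ denote expectation for the probability density proportional to $e^{-H}$ on $C\times C$. If $F$ is a Lipschitz vector field, then $\mathbb E(\ip F{\nabla H}-\operatorname{div}F)$ is the inward flux of $F$ through the boundary, weighted by this density. Put $A=\mathbb E|x|^2$ and $m=\mathbb E\ip xy$.

The field $(x,0)$ has no flux, so $A+m\cos\theta=N$. The field $(0,x)$ has flux
\[
\Phi=m+A\cos\theta=N\cos\theta+m\sin^2\theta .
\]
This is the weighted integral of $\ip x{\nu(y)}$ over $C\times\partial C$, where $\nu$ denotes the inner unit normal of $C$. Differentiating $G$ gives $G'/G=\Phi/\sin\theta$.

Let $\Pi$ be the nearest point projection onto $C$. For $0\le s\le\theta$ define
\[
z_s=x\sin(\theta-s)-y\sin s,\qquad F_s=\big(\sin s\;\Pi z_s,\ \sin(\theta-s)\,\Pi z_s\big).
\]
The two contributions to $\operatorname{div}F_s$ cancel. Since $\nabla\frac12|\Pi z|^2=\Pi z$, the addition formulas yield
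\[
\ip{F_s}{\nabla H}=-\sin\theta\,\ip{\Pi z_s}{\partial_sz_s}=-\tfrac12\sin\theta\;\partial_s|\Pi z_s|^2 .
\]
We have $\Pi z_0=x\sin\theta$, and $\Pi z_\theta=0$ by self-duality. Therefore the flux of $\int_0^\theta F_s\,ds$ equals $\frac12A\sin^3\theta$.

The vectors $\nu$, $\Pi z$ and $\Pi z-z$ all lie in $C$, so their mutual inner products are nonnegative. Hence
\begin{align}
\ip{\Pi z_s}{\nu(x)}&\ge0&&\text{on }\partial C\times C,\label{eq:flux}\\
\ip{\Pi z_s}{\nu(y)}&\ge\ip{z_s}{\nu(y)}=\sin(\theta-s)\ip x{\nu(y)}&&\text{on }C\times\partial C.\notag
\end{align}
The flux is thus at least $\Phi\int_0^\theta\sin^2s\,ds=\frac12(\theta-\sin\theta\cos\theta)\Phi$. We obtain
\[
\theta\Phi\le A\sin^3\theta+\Phi\sin\theta\cos\theta=N\sin\theta,
\]
which is \eqref{eq:mono}.

Suppose that $\gamma=2^{-N}$. Then \eqref{eq:mono} is an equality for $\frac\pi2<\theta<\pi$, and so is \eqref{eq:flux} almost everywhere. By continuity and homogeneity, almost every $x\in\partial C$ has a unique normal $\nu(x)$ and satisfies $\Pi(\lambda x-y)\perp\nu(x)$ for all $\lambda\ge0$ and $y\in C$. The points $\lambda x-y$ are dense in the half-space $\{\ip\cdot{\nu(x)}\le0\}$, so $\Pi$ maps this half-space into $\nu(x)^\perp$.

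Let $x,x'$ be two such points with $\ip{\nu(x)}{\nu(x')}>0$. For large $\mu$, the point $x'-\mu\nu(x')$ lies in that half-space, and its projection is $x'$. Thus $x'\perp\nu(x)$, which forces $\nu(x')=\nu(x)$. So the normals at almost all boundary points form an orthonormal system. Since $C$ contains no line, it is an orthant.
\end{proof}

\section{P\'al's problem for $w>\frac\pi2$}\label{seclarge}

\subsection{Minimizers and regular simplices}

The function $P\mapsto\vol(P^*)$ is continuous on the compact space of nonempty closed sets of diameter at most $d$. Its minimum is attained, and a convex set attaining it is complete. We call such a set \emph{optimal}. We describe the optimal sets by a Lagrange multiplier on their diameters. First variation arguments have been used for the Euclidean Blaschke--Lebesgue problem, for example in \cite{AG}.

For $K=P^*$, let $\sigma$ be the surface measure on $\partial K$. Almost every $z\in\partial K$ has a unique inner unit normal $\nu(z)$, which belongs to $P$.

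\begin{lemma}\label{lem:stress}
Let $P$ be optimal, and let $D\subset P\times P$ be the set of pairs of partners. There is a finite Borel measure $\omega\ge0$ on $D$, invariant under $(x,y)\mapsto(y,x)$, such that for all Borel sets $E\subseteq P$,
\begin{equation}\label{eq:balance}
\int_{\{\nu(z)\in E\}}z\,d\sigma(z)=\int_{\{x\in E\}}\tau(x,y)\,d\omega(x,y).
\end{equation}
\end{lemma}

\begin{proof}
Let $\xi$ be a continuous vector field on $P$ with $\xi(x)\perp x$. Let $P^h$ consist of the normalized vectors $x+h\xi(x)$, $x\in P$. Then
\[
\ell(\xi):=\frac{d}{dh}\Big|_{h=0}\vol\big((P^h)^*\big)=\int_{\partial K}\ip{\xi(\nu(z))}z\,d\sigma(z).
\]
This is Aleksandrov's variational formula. To see it, fix $o\in P$. The cotangent of the radial function of $(P^h)^*$ at $o$ in direction $v$ is the maximum over $x\in P$ of $-\ip v{x+h\xi(x)}/\ip o{x+h\xi(x)}$. This is uniformly Lipschitz in $h$, and it is differentiable at $h=0$ whenever the maximizer is unique, that is, for almost every $v$. So we may differentiate under the integral in polar coordinates.

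Put $S_\xi(x,y)=\ip{\xi(x)}y+\ip{\xi(y)}x$. If $S_\xi>0$ on $D$, then $\diam P^h\le d$ for small $h>0$, and so $\ell(\xi)\ge0$. The field $\xi_0(x)=o-\ip oxx$ has $S_{\xi_0}=(1-c)\ip o{x+y}>0$ on $D$. Therefore $S_\xi\mapsto\ell(\xi)$ is a well-defined positive functional on a subspace of $C(D)$ that contains a strictly positive function. By the Riesz extension theorem it is given by a positive measure, which we may symmetrize. After multiplying this measure by $2\sin d$, we get $\ell(\xi)=\int\ip{\xi(x)}{\tau(x,y)}\,d\omega$. The fields $\xi(x)=\chi(x)(v-\ip vxx)$, with $v\in\R^{n+1}$ and $\chi$ continuous, now give \eqref{eq:balance}.
\end{proof}

\begin{prop}\label{prop:atoms}
If $\eps$ is small enough in terms of $n$, every optimal set contains a regular $n$-simplex of edge length $d$.
\end{prop}

\begin{proof}
Take a sequence of optimal sets $P$ with $\eps\to0$. It suffices to prove the claim along a subsequence. We omit the sequence index, and all limits refer to this sequence.

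We may assume that $P$ converges in the Hausdorff metric. The limit is convex and has diameter at most $\frac\pi2$. Comparison with regular simplices shows that its dual has volume at most $2^{-n-1}\vol(S^n)$. By Proposition \ref{prop:cone} we may assume that both $P$ and $K=P^*$ tend to the standard orthant, with vertices $e_i$ and opposite facets $F_i$.

Support measures are weakly continuous \cite[Section 4.2]{Sch}, and this transfers to the sphere by central projection. So the joint distribution of $(z,\nu(z))$ under $\sigma$ converges to that of the orthant. We can therefore choose caps $U_i$ shrinking to $e_i$ so slowly that $\sigma\{\nu\notin\bigcup U_i\}\to0$, and that $\sigma$ restricted to $\{\nu\in U_i\}$ converges to the surface measure of $F_i$.

By \eqref{eq:tau} we have $\tau(x,y)\in K$. Taking the inner product of \eqref{eq:balance} with $\sum e_i$ thus gives, from some point on,
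\begin{equation}\label{eq:dom}
\omega\{x\in E\}\le C_n\,\sigma\{\nu\in E\}\qquad\text{for all }E,
\end{equation}
where $C_n$ depends only on $n$. Since $\omega$ is symmetric, all but $o(1)$ of its mass lies on the sets $U_i\times U_k$ with $i\ne k$. On such a set $\tau(x,y)\to e_k$ uniformly. Now \eqref{eq:balance} with $E=U_i\cap P$ yields
\begin{equation}\label{eq:mass}
\omega(U_i\times U_k)\to\int_{F_i}\ip z{e_k}\,dz>0\qquad(i\ne k).
\end{equation}

Call $x\in U_i\cap P$ \emph{full} if it has a partner in every $U_k$ with $k\ne i$. For a full point $x$, the face $K\cap x^\perp$ contains the convex hull of $n$ points $\tau(x,y)$ that tend to the vertices of $F_i$. This face takes up all but $o(1)$ of $\sigma\{\nu\in U_i\}$. Hence $U_i$ eventually contains at most one full point.

For $k\ne i$, let $E_{ik}$ be the set of $x\in U_i\cap P$ that have no partner in $U_k$. By \eqref{eq:balance},
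\[
\int_{\{\nu\in E_{ik}\}}\ip z{e_k}\,d\sigma=\int_{\{x\in E_{ik}\}}\ip{\tau(x,y)}{e_k}\,d\omega\to0 .
\]
On $K$ we have $\ip z{e_k}\ge-o(1)$. Therefore $\sigma\{\nu\in E_{ik},\ \ip z{e_k}>h\}\to0$ for each fixed $h>0$. The part of $F_i$ where $\ip z{e_k}\le h$ has arbitrarily small measure when $h$ is small. It follows that $\sigma\{\nu\in E_{ik}\}\to0$.

Consequently each $U_i$ eventually contains exactly one full point $x_i$, and $\sigma\{\nu\in U_i\setminus\{x_i\}\}\to0$. By \eqref{eq:dom}, \eqref{eq:mass} and the symmetry of $\omega$, the pair $(x_i,x_k)$ eventually has positive $\omega$-measure for all $i\ne k$. In particular it lies in $D$, so the points $x_i$ have mutual distances $d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:simplex}]
By Proposition \ref{prop:atoms}, the dual of an optimal set is a convex body of width exactly $w$. So the minimizers in P\'al's problem are precisely the duals of the optimal sets, which proves the first claim.

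Let $V\subset P$ be the vertex set of the simplex. By Lemma \ref{lem:zones}(1), a point $z\in V^*\setminus P^*$ has two negative coefficients $\lambda_j$. For these two indices, $0\le\ip z{v_j}\le c\sum_k\lambda_k=O_n(\eps)$. Hence $\vol(P^*)=\vol(V^*)-O_n(\eps^2)$.

Finally, $\vol(V^*)/\vol(S^n)$ is the probability that $n+1$ standard Gaussian variables with mutual correlations $c$ are all positive. This is a smooth function of $c$ near $0$. Its value at $0$ is $2^{-n-1}$, and its derivative there is $\binom{n+1}2\,2^{1-n}/(2\pi)$ by \cite{Pla}.
\end{proof}

\subsection{An inequality on a rectangle}

We return to $n=3$ and to the intervals $I$ and $J$. Their lengths are less than $\frac\pi2$ and tend to $\frac\pi2$ as $\eps\to0$.

Call a function $v$ on such an interval \emph{sine-concave} if $v''+v\le0$ in the sense of distributions. Equivalently, $v(t)\ge\mu_1v(t_1)+\mu_2v(t_2)$ whenever $e(t)=\mu_1e(t_1)+\mu_2e(t_2)$ with $\mu_1,\mu_2\ge0$. For Lipschitz functions put
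\[
[f,v]_I=\int_I(f'v'-fv),
\]
and define $[f,v]_J$ likewise. If $f\ge0$ vanishes at the endpoints and $v$ is sine-concave, then $[f,v]\ge0$. We use this fact repeatedly. The functions
\[
\varphi(s)=\frac{\cos s}{\cos(\vartheta/2)}-1,\qquad\psi(t)=\frac{\cos t}{\cos(d/2)}-1
\]
vanish at the endpoints of $I$ and $J$, respectively, and solve $v''+v=-1$. Thus $[\varphi,f]_I=\int_If$ and $[\psi,f]_J=\int_Jf$ whenever $f$ vanishes at the endpoints.

\begin{prop}\label{prop:rect}
There is $\kappa>0$ such that the following holds for all sufficiently small $\eps$. Let $p,q\ge0$ be functions on $I\times J$ with $p+q=\varphi(s)\psi(t)$. Suppose that $p$ is sine-concave in $t$, that $q$ is sine-concave in $s$, and that $p(0,0)\le\frac23\varphi(0)\psi(0)$. Then
\[
\Delta:=2\iint\psi p-\int_J[p,p]_I\,dt-\int_I[p,p]_J\,ds\ \ge\ \kappa\iint p .
\]
\end{prop}

\begin{proof}
Both $p$ and $q$ vanish on the boundary, and concavity makes them Lipschitz with an absolute constant. Substituting $p=\varphi\psi-q$ in one argument of each bracket gives
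\begin{equation}\label{eq:Delta}
\Delta=\iint(\psi-\varphi)p+\int_J[p,q]_I\,dt+\int_I[p,q]_J\,ds .
\end{equation}
Put $m_I=\int\varphi$, $m_J=\int\psi$, $c_I=\int\varphi^2/m_I$ and $c_J=\int\psi^2/m_J$. Define the marginals
\[
f(s)=\int_Jp\,dt,\quad F(s)=\int_Jq\,dt,\quad h(t)=\int_Iq\,ds,\quad H(t)=\int_Ip\,ds.
\]
Then $f+F=m_J\varphi$ and $h+H=m_I\psi$. The functions $F$ and $H$ are sine-concave, so $X=[f,F]_I$ and $Y=[h,H]_J$ are nonnegative.

\smallskip\noindent\textbf{Step 1: a pointwise bound.} We claim that
\begin{equation}\label{eq:harnack}
p(s,t)\ge\mu(t)f(s),\qquad\text{where }\mu(t)=\sin(\tfrac d2-|t|).
\end{equation}
The function $p(s,\cdot)$ is a nonnegative superposition of the Green functions $\mathcal G(\cdot,t')$ of the operator $-v''-v$ on $J$, and $\int\mathcal G(t,t')\,dt=\psi(t')$. Since $\psi$ is sine-concave and $\tan\frac d2\le1$, we have $\psi(t')\le\sin(\frac d2-t')$. So for $t\le t'$,
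\[
\mathcal G(t,t')=\frac{\sin(\frac d2+t)\sin(\frac d2-t')}{\sin d}\ge\mu(t)\psi(t').
\]
The case $t\ge t'$ is symmetric, and \eqref{eq:harnack} follows.

\smallskip\noindent\textbf{Step 2: a lower bound for $\Delta$ in terms of $X+Y$.} Put $m_0=\int\psi\mu$. Since $\int(\psi-c_J)\psi=0$, the bound \eqref{eq:harnack} gives
\[
\int_J(\psi-c_J)q\,dt=\int_J(c_J-\psi)p\,dt\le(c_J-m_0)f .
\]
Now use $m_J\int_Iq\,ds=[f+F,q]_I$, the sine-concavity of $F$, and $X=\int_J[f,q]_I\,dt$. We get
\begin{align*}
m_J\iint(c_J-\psi)p&=\int_J(\psi-c_J)[f,q]_I\,dt+\Big[F,\int_J(\psi-c_J)q\,dt\Big]_I\\
&\le\int_J(\psi-m_0)[f,q]_I\,dt .
\end{align*}
On the other hand, \eqref{eq:harnack} and the sine-concavity of $q$ give $[p,q]_I\ge\mu(t)[f,q]_I\ge0$.

For an interval of length exactly $\frac\pi2$ we have $m_J=2-\frac\pi2<0.43$ and $m_0=\frac\pi4+\sqrt2-2>0.199$. If $x$ denotes the distance to the nearer endpoint, then in this case
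\[
\psi-m_J\mu=\cos x+(\tfrac\pi2-1)\sin x-1\le\sqrt{1+(\tfrac\pi2-1)^2}-1<0.152 .
\]
Hence $\mu-(\psi-m_0)/m_J\ge\frac1{10}$ for all small $\eps$, and
\[
\int_J[p,q]_I\,dt\ge\iint(c_J-\psi)p+\tfrac1{10}X .
\]
Exchanging $p$ with $q$ and $s$ with $t$, we also obtain
\[
\int_I[p,q]_J\,ds\ge\iint(c_I-\varphi)q+\tfrac1{10}Y=\iint(\varphi-c_I)p+\tfrac1{10}Y .
\]
Together with \eqref{eq:Delta}, this gives
\begin{equation}\label{eq:XY}
\Delta\ge(c_J-c_I)\iint p+\tfrac1{10}(X+Y).
\end{equation}

\smallskip\noindent\textbf{Step 3: a lower bound for $X+Y$.} Write $\iint p=\lambda m_Im_J$. Let $s_0$ be a point where $\lambda m_J\varphi-f=F-(1-\lambda)m_J\varphi$ attains its maximum $L\ge0$.

The nonnegative measure $-F''-F$ has mass at most $2m_J$, because $0\le F\le m_J\varphi$ and $|\varphi'|\le1$. Its integral against $\varphi$ is $\int F=(1-\lambda)m_Im_J$. Integrating $f\ge\lambda m_J\varphi-L$ against this measure gives
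\[
X\ge(1-\lambda)m_J\iint p-2m_JL .
\]
Next, $q(\cdot,t)$ is concave in the ordinary sense and $I$ has length at least $1$. So $h\ge\frac12q(s_0,\cdot)$, and therefore
\begin{align*}
2Y\ge[q(s_0,\cdot),m_I\psi-h]_J&=m_IF(s_0)-\varphi(s_0)\int_Jh+[p(s_0,\cdot),h]_J\\
&\ge m_IF(s_0)-\varphi(s_0)(1-\lambda)m_Im_J=m_IL .
\end{align*}
Thus $X+(4m_J/m_I)Y\ge(1-\lambda)m_J\iint p$.

Finally, $q(0,0)\ge\frac13\varphi(0)\psi(0)$ and $q$ is uniformly Lipschitz, so $1-\lambda$ is bounded below by a positive absolute constant. As $\eps\to0$, both $m_I$ and $m_J$ tend to $2-\frac\pi2$, and $c_J-c_I\to0$. The proposition now follows from \eqref{eq:XY}.
\end{proof}

\subsection{The isominwidth inequality in $S^3$}

We now compare a complete set $P\supseteq V$ with a Meissner body, one pair of opposite edges at a time. Where $P$ protrudes from the spindle, its dual loses volume in $\Omega$ and gains volume in $\Omega'$. These two changes nearly balance. We therefore need estimates whose errors are small relative to the size of the protrusion, however small that is.

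\begin{prop}\label{prop:pair}
Let $\eps$ be sufficiently small, let $P\supseteq V$ be complete, and put $K=P^*$ and $Z=Z_{12}\cup Z_{34}$. Then $\vol(K\cap Z)\ge\vol(M^*\cap Z)$ for the Meissner bodies $M$ with vertex set $V$. If equality holds, then $K\cap Z$ agrees up to a null set with $M^*\cap Z$ for one of them.
\end{prop}

\begin{proof}
All implied constants below, as well as $C$, are absolute. Put $\delta=c/b=\eps+O(\eps^3)$. By \eqref{eq:r}, the function $r$ is $O(\eps)$ in $C^2(J)$, it vanishes at the endpoints, and
\begin{equation}\label{eq:rest}
0\le r\le\delta\psi,\qquad r''+r=-\delta\,(1+O(\eps^2)).
\end{equation}

Let $p_0=g-r$ on $I\times J$. By \eqref{eq:g}, it is nonnegative and vanishes at the endpoints of $I$. Since $g(\cdot,t)$ is a support function, $\partial_s^2p_0+p_0\ge-r\ge-\delta\psi(t)$. Define $\delta p(s,\cdot)$ to be the least sine-concave majorant of $p_0(s,\cdot)$, that is,
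\begin{equation}\label{eq:hull}
\delta p(s,t)=\sup\big\{\mu_1p_0(s,t_1)+\mu_2p_0(s,t_2):\ e(t)=\mu_1e(t_1)+\mu_2e(t_2),\ t_i\in J,\ \mu_i\ge0\big\}.
\end{equation}
As $\psi$ is sine-concave, each function $f$ of $s$ in this supremum satisfies $f''+f\ge-\delta\psi(t)$. The inequality passes to the supremum. Hence $q=\varphi\psi-p$ is sine-concave in $s$. It vanishes at the endpoints of $I$ and is therefore nonnegative. So $p$ and $q$ satisfy the hypotheses of Proposition \ref{prop:rect}, except possibly the one at $(0,0)$.

In the coordinates $\eta-u(s)$ and $e(t)+\zeta$, the volume element of $S^3$ is $(1+|\eta|^2)^{-2}d\eta\,ds$ and $(1+|\zeta|^2)^{-2}d\zeta\,dt$, respectively.

\smallskip\noindent\textbf{Step 1: the loss in $\Omega$.} Let $v$ be a Lipschitz sine-concave function on $J$ that vanishes at the endpoints. The conditions $\ip\eta{e(t)}\ge v(t)$, $t\in J$, cut a region off the angle $\{\eta\in W:\ip\eta{v_3}\ge0,\ \ip\eta{v_4}\ge0\}$. By the usual formula for area in terms of a support function, this region has area $\frac12[v,v]_J$.

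We apply this to $v=r$ and to $v=r+\delta p(s,\cdot)\ge g(s,\cdot)$. By \eqref{eq:polar} and \eqref{eq:rest},
\begin{equation}\label{eq:loss}
\begin{split}
\vol\big((\Sigma^*\setminus K)\cap\Omega\big)&\le\int_I\Big(\delta[r,p]_J+\frac{\delta^2}2[p,p]_J\Big)ds\\
&\le\delta^2\Big((1+C\eps)\iint p+\frac12\int_I[p,p]_J\,ds\Big).
\end{split}
\end{equation}

\smallskip\noindent\textbf{Step 2: the gain in $\Omega'$.} Define $N(t)>0$ and $\theta(t)$ by
\[
N(t)\,e(\theta(t))=e(t)-ac\sqrt{1+r(t)^2}\;e(0).
\]
Then $N-1$ and $\theta(t)-t$ are $O(\eps^2)$ in $C^1(J)$, and $\theta(0)=0$. For $\theta\in\theta(J)$, put
\[
K_\theta=\{\zeta\in W^\perp:e(\theta)+\zeta\in\pos K\},\qquad k(s,\theta)=\sup_{\zeta\in K_\theta}\ip\zeta{u(s)},\qquad\rho(\theta)=\frac ab\cos\theta .
\]

Suppose that $x=e(t)+\zeta\in\pos P$ and $\ip\zeta{u(s)}\ge r(t)$, so that $|x|\ge\sqrt{1+r(t)^2}$. Every $x'\in P$ satisfies $\ip x{x'}\ge c|x|$. Hence
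\[
z=x-c\sqrt{1+r(t)^2}\;y(s)\in\pos K .
\]
The $W$-component of $z$ is $N(t)e(\theta(t))$. By \eqref{eq:r}, we have $z\perp y(s)$ when $\ip\zeta{u(s)}=r(t)$.

We draw two conclusions. Taking $\zeta=r(t)u(s)$ for all real $s$, we see that $K_\theta$ contains the disc of radius $\rho(\theta)$ about the origin. Taking for $\zeta$ a point where $g(s,t)$ is attained, we get
\[
k(s,\theta(t))\ge\rho(\theta(t))+p_0(s,t)/N(t)\qquad(s\in I).
\]
The function $k(s,\cdot)$ is sine-concave because $K$ is convex, and $\rho''+\rho=0$. So $k-\rho$ is sine-concave in $\theta$. The coefficients $\mu_i$ in \eqref{eq:hull} are ratios of sines of differences of the parameters. They change only by factors $1+O(\eps^2)$ when $t,t_1,t_2$ are replaced by their images under $\theta$. Therefore
\begin{equation}\label{eq:k}
k(s,\theta(t))\ge\tilde k(s,t):=\rho(\theta(t))+(1-C\eps^2)\,\delta p(s,t)\qquad\text{on }I\times J .
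\end{equation}

Since $v_1,v_2\in P$, we have $k=\tilde k=\rho$ at the endpoints of $I$. Consider the part of $K_\theta$ that lies in the angle $\pos u(I)$ and outside the disc. It is contained in $\{|\zeta|\le C\eps\}$, and its area is $\frac12\int_I(k^2-(\partial_sk)^2-\rho^2)\,ds$. The corresponding points of $K$ lie outside $\Lambda^*$, because $y(s)\in\Lambda$.

We have $\rho(\theta(t))=\delta(1+\psi(t))+O(\eps^3)$, so $\partial_s^2\tilde k+\tilde k\ge0$. Replacing $k$ by $\tilde k$ in the area integral thus decreases it by $-\frac12[k+\tilde k,k-\tilde k]_I\ge0$. Also $0\le[p,p]_I\le\psi\int_Ip\,ds$, by Wirtinger's inequality and $[p,q]_I\ge0$. Integrating over $\theta\in\theta(J)$, we conclude that
\begin{equation}\label{eq:gain}
\vol\big((K\setminus\Lambda^*)\cap\Omega'\big)\ge\delta^2\Big(\iint(1+\psi-C\eps)\,p-\frac12\int_J[p,p]_I\,dt\Big).
\end{equation}

\smallskip\noindent\textbf{Step 3: the choice of the edge.} The same construction can be made with the two edges exchanged. We mark the resulting objects by a bar. Choose $z=e(0)+\zeta$ and $\bar z=\bar e(0)+\bar\zeta$ in $\pos K$ at which $k(0,0)$ and $\bar k(0,0)$ are attained. Then $\zeta,\bar\zeta=O(\eps)$.

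We have $\bar e(0)=-u(0)+O(\eps)$ and $e(0)=-\bar u(0)+O(\eps)$, and $\ip{e(0)}{\bar e(0)}=2\eps+O(\eps^2)$. Lemma \ref{lem:complete}(3) gives
\[
-c\,|z||\bar z|\le\ip z{\bar z}=2\eps-k(0,0)-\bar k(0,0)+O(\eps^2).
\]
Since $\rho(0)=\sqrt2\,\eps+O(\eps^2)$, it follows from \eqref{eq:k} that
\[
p(0,0)+\bar p(0,0)\le3-2\sqrt2+O(\eps)=\varphi(0)\psi(0)+O(\eps).
\]
After exchanging the edges if necessary, we may assume $p(0,0)\le\frac23\varphi(0)\psi(0)$.

Let $M$ be a Meissner body containing $V$ and $\Gamma_{12}$. By Lemmas \ref{lem:zones} and \ref{lem:meissner} and by \eqref{eq:sandwich},
\[
\vol(K\cap Z)-\vol(M^*\cap Z)=\vol\big((K\setminus\Lambda^*)\cap\Omega'\big)-\vol\big((\Sigma^*\setminus K)\cap\Omega\big).
\]
By \eqref{eq:loss}, \eqref{eq:gain} and Proposition \ref{prop:rect}, this is at least
\[
\delta^2\Big(\frac\Delta2-2C\eps\iint p\Big)\ge\frac{\kappa\delta^2}4\iint p
\]
for small $\eps$. This proves the inequality.

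In the case of equality, $p=0$. Then the loss vanishes by \eqref{eq:loss}, and hence so does the gain. So $K$ and $M^*$ agree in $Z$ up to a null set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\eps$ be small enough for Propositions \ref{prop:atoms} and \ref{prop:pair}, and let $P$ be optimal. Then $P$ contains the vertex set $V$ of a regular tetrahedron of edge length $d$.

Outside the sets $Z_{ij}$, the body $P^*$ agrees up to a null set with the dual of every Meissner body $M$ on $V$. Applying Proposition \ref{prop:pair} to the three pairs of opposite edges gives $\vol(P^*)\ge\vol(M^*)$. Since $P$ is optimal, equality holds for each pair. The three choices of arcs are independent by Lemma \ref{lem:meissner}. So $P^*$ agrees almost everywhere with the dual of a single Meissner body, and by convexity the two are equal.

Thus the optimal sets are exactly the Meissner bodies. If $K$ has width $w$, then $K^*$ is a convex set of diameter $d$ with dual $K$, and the theorem follows.
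\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:BL}]
A body $P$ of constant width $d$ is complete, so $\vol(P)=\vol(P^*)-2\pi\eps$ by Lemma \ref{lem:blaschke}. Apply Theorem \ref{thm:main} to $P^*$.
\end{proof}

\end{document}
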